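\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\bal}{\widehat\delta_{z_0}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Sharp rates of convergence for optimal\\ prediction measures on curves and arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a Jordan curve or arc, let $z_0$ be an exterior point, and let $\nu_n$ be a probability measure on $\Gamma$ whose Bergman function of degree $n$ is minimal at $z_0$. For curves of class $C(2,\alpha)$, Charpentier, Levenberg and Wielonsky proved that $\nu_n$ converges weak-* to the balayage $\bal$. We determine the rate of convergence, for both curves and arcs. In the class $C(2,\alpha)$ the discrepancy is at most $(c+o(1))/n$, with an explicit constant $c$ that is attained on every arc and on the circle. In the class $C(1,\alpha)$ it is $O(n^{-\alpha})$. In the class $C(k,\alpha)$, smooth functions are integrated with error $O(n^{1-k-\alpha})$. These orders are optimal, and there is no rate valid for all $C^1$ curves or arcs.
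\end{abstract}

\noindent Keywords: optimal prediction measure, Bergman kernel, discrepancy, Faber polynomials

\medskip
\noindent MSC Classification Numbers: 30C10, 30C40, 30E10

\section{Introduction}
Let $K\subset\C$ be an infinite compact set, $\Omega$ the unbounded component of its complement, and $z_0\in\Omega$. Write $\PP_n$ for the polynomials of degree at most $n$. The Christoffel function of a probability measure $\nu$ on $K$,
$$\lambda_n(\nu,z_0)=\min\Big\{\int|q|^2d\nu:\ q\in\PP_n,\ q(z_0)=1\Big\},$$
is the reciprocal of its Bergman function $B_n(\nu,z_0)$. A measure $\nu_n$ that maximizes it is an {\bf optimal prediction measure} (OPM) of order $n$. There may be many of them. The problem comes from the design of polynomial regression experiments \cite{HL}, and Bos, Levenberg and Ortega-Cerd\`a \cite{BLOC} showed that it is dual to the problem of extremal polynomial growth at $z_0$.

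Let $\bal$ be the balayage of $\delta_{z_0}$ onto $K$. Charpentier, Levenberg and Wielonsky \cite{CLW} proved that $\nu_n\to\bal$ weak-* when $K$ is bounded by a curve of class $C(2,\alpha)$, and explained why their method fails for arcs. Buchecker, Eichinger and Zinchenko \cite{BEZ} extended the theorem to curves of class $C(1,\alpha)$. Both proofs argue by compactness and give no rate. For $K=[-1,1]$ and $z_0$ real or purely imaginary, the OPM's and their limits are known explicitly \cite{HL,BLOC,Bos}. On analytic arcs, Buchecker, Eichinger, Rubin and Wennman \cite{BERW} recently constructed nearly optimal measures for $z_0=\infty$ and used them to find the asymptotics of Chebyshev polynomials.

The purpose of this paper is to find the rate of convergence. We say that a Jordan curve or arc $\Gamma$ is of class $C(k,\alpha)$ if it has a parametrization with nonvanishing derivative whose $k$-th derivative is H\"older continuous of order $\alpha$; $C(k,0)$ means $C^k$. From now on $K$ is either an arc $\Gamma$ or the closed region bounded by a curve $\Gamma$. We denote its equilibrium measure by $\mu_K$, and we define the discrepancy
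$$D(\nu)=\sup\{|\nu(I)-\bal(I)|:\ I\text{ a subarc of }\Gamma\}.$$

\begin{theorem}\label{main}
Let $\Gamma$ be a Jordan curve or arc of class $C(k,\alpha)$, where $k\ge1$ and $0<\alpha\le1$. Let $z_0\in\Omega$, and let $\{\nu_n\}$ be any sequence of OPM's.
\begin{enumerate}
\item If $k=1$, then $D(\nu_n)=O(n^{-\alpha})$.
\item If $k\ge2$, then
\begin{equation}\label{const}
\limsup_{n\to\infty}\,nD(\nu_n)\le\max_\Gamma\frac{d\bal}{d\mu_K}.
\end{equation}
If $\Gamma$ is an arc, the limit exists and equality holds.
\item For every function $f$ of class $C(k-1,\alpha)$ on $\C$,
$$\int f\,d\nu_n=\int f\,d\bal+O(n^{1-k-\alpha}).$$
\end{enumerate}
\end{theorem}

In particular, $D(\nu_n)=O(1/n)$ on every $C^2$ curve or arc. None of the three statements can be improved.

\begin{theorem}\label{sharp}
Let $\eta_n>0$ be any sequence tending to $0$.
\begin{enumerate}
\item For every $\Gamma$, $z_0$ and large $n$, some OPM has $D(\nu_n)\ge1/(2n+1)$. For the circle and every $z_0$, some sequence of OPM's gives equality in \eqref{const}.
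\item Let $k\ge1$, $0\le\alpha\le1$ and $z_0=i$. There is a curve of class $C(k,\alpha)$ such that, for infinitely many $n$, every OPM satisfies
$$\Big|\int z\,d\nu_n-\int z\,d\bal\Big|\ge\eta_n n^{1-k-\alpha}.$$
\item Let $0\le\alpha<1$ and $z_0=i$. There are a curve and an arc of class $C(1,\alpha)$ on which, for infinitely many $n$, every OPM satisfies $D(\nu_n)\ge\eta_nn^{-\alpha}$.
\end{enumerate}
\end{theorem}

Section 2 collects general facts, and Section 3 concerns the unit circle. In Section 4 we introduce the Faber polynomials of a smoothed curve and state a quadrature property of OPM's, Theorem \ref{quad}. It is proved for curves in Section 5 and for arcs in Section 6, where we also derive Theorem \ref{main}. Section 7 contains the proof of Theorem \ref{sharp}.

\section{General preliminaries}
For a given $n$, let $M=\max\{|q(z_0)|:q\in\PP_n,\ \|q\|_K\le1\}$, and let $P\in\PP_n$ satisfy $\|P\|_K=1$ and $P(z_0)=M$. By \cite[Section 2]{BLOC}, the maximum of $\lambda_n(\nu,z_0)$ is $M^{-2}$. The next lemma restates the equivalence theorem of that paper.

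\begin{lemma}\label{char}
A probability measure $\nu$ on $K$ is an OPM if and only if
\begin{equation}\label{repr}
\int q\overline P\,d\nu=\frac{q(z_0)}M,\qquad q\in\PP_n.
\end{equation}
In that case $|P|=1$ on $\supp\nu$.
\end{lemma}
\begin{proof}
If $\nu$ is an OPM, then $M^{-2}=\lambda_n(\nu,z_0)\le\int|P/M|^2d\nu\le M^{-2}$. So $|P|=1$ on $\supp\nu$, and $P/M$ is a minimizer. It is therefore orthogonal to the polynomials vanishing at $z_0$, which gives \eqref{repr}. Conversely, \eqref{repr} and the Cauchy--Schwarz inequality give $\lambda_n(\nu,z_0)\ge M^{-2}$.
\end{proof}

We always take $n$ large. Then $M>1$, so $P$ is not constant and the OPM's of $K$ and of $\Gamma$ are the same. The following is a standard convexity argument.

\begin{lemma}\label{extreme}
Let $f$ be real and continuous on $K$. Among the OPM's of order $n$ that maximize $\int f\,d\nu$, there is one whose support has at most $2n+1$ points and carries no other OPM of order $n$.
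\end{lemma}
\begin{proof}
The OPM's are the positive measures on $K\cap\{|P|=1\}$ that satisfy $2n+1$ real linear equations: the mass is $1$, and $\int q\overline Pd\nu=0$ whenever $q(z_0)=0$. They form a compact convex set, so the maximum is attained at an extreme point $\nu$. If a bounded real function $h$ is such that $h\nu$ solves the homogeneous equations, then $(1\pm ch)\nu$ are OPM's for small $c$, and hence $h\nu=0$. Both assertions follow.
\end{proof}

Let $m$ be normalized arclength on the unit circle $\T$. For a trigonometric polynomial $u=\sum u_jw^j$, put $\|u\|=\max_\T|u|$ and $u_-=\sum_{j<0}u_jw^j$. We use three classical facts, see \cite{Z,RS}.
\begin{enumerate}
\item For $\chi\in C_c^\infty(\mathbb R)$, the Fourier multiplier $\chi(j/n)$ is convolution with a kernel bounded by $Cn(1+n|t|)^{-2}$, $|t|\le\pi$. It is thus bounded on $L^1(\T)$ and $L^\infty(\T)$, uniformly in $n$. We fix $\chi_0$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and write $V_l$ for the multiplier $\chi_0(j/l)$.
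\item (Bernstein, Szeg\H o.) If $\deg u\le n$, then $|u'|\le Cn\|u\|$ for $\big||w|-1\big|\le1/n$, and $|u_-'|\le Cn\|u\|$ for $|w|\ge1-1/n$.
\item For $\sigma>0$, the H\"older--Zygmund class $\Lambda_\sigma$ consists of the functions on $\T$ with $\|f-V_lf\|=O(l^{-\sigma})$. It contains $C(j,\alpha)$ if $\sigma=j+\alpha$, and equals it if $0<\alpha<1$. It is an algebra. It is preserved by harmonic conjugation, by composition with smooth functions, and by changes of variable by diffeomorphisms of class $\Lambda_t$, $t>\max(1,\sigma)$. Also, $f'\in\Lambda_\sigma$ if and only if $f\in\Lambda_{\sigma+1}$.
\end{enumerate}

\section{The unit circle $\T$}
For $|w_0|>1$, the balayage of $\delta_{w_0}$ onto $\T$ is $\Pi\,dm$, where
\begin{equation}\label{poisson}
\Pi(w)=\frac{|w_0|^2-1}{|w-w_0|^2}=\frac w{w-1/\overline w_0}-\frac w{w-w_0},\qquad w\in\T.
\end{equation}

\begin{lemma}\label{selberg}
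Let $\mu$ be a positive measure on $\T$ such that $|\int u\,d\mu-\int u\Pi\,dm|\le e\|u\|$ whenever $\deg u\le N$. Then, for every arc $I\subset\T$,
$$\Big|\mu(I)-\int_I\Pi\,dm\Big|\le\frac{\max\Pi}{N+1}+3e.$$
\end{lemma}
\begin{proof}
Selberg's polynomials $u^\pm$ have degree at most $N$ and satisfy $u^-\le1_I\le u^+$ and $\int|u^\pm-1_I|\,dm=1/(N+1)$, see \cite[Chapter 1]{Mo}. A nonnegative trigonometric polynomial of degree $N$ is at most $N+1$ times its mean. So $u^+-u^-\le2$ and $\|u^\pm\|\le3$. Now apply the hypothesis to $u^\pm$.
\end{proof}

\begin{lemma}\label{circle}
For the closed unit disk and $|z_0|>1$, some OPM of order $n$ has an atom of mass $\big(1+n\frac{|z_0|-1}{|z_0|+1}\big)^{-1}$.
\end{lemma}
\begin{proof}
After a rotation, $z_0=1/a$ with $0<a<1$. Here $P=z^n$, so the OPM's are the measures on $\T$ with the same moments of order at most $n$ as $\bal$. Let $b(w)=w(a+w^n)/(1+aw^n)$, and let $\nu$ be the measure with Herglotz transform $(1+b)/(1-b)$. The Herglotz transform of $\bal$ is $(1+aw)/(1-aw)$, and $b=aw+O(w^{n+1})$, so $\nu$ is an OPM. Its mass at $1$ is $1/b'(1)$, which is the stated value.
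\end{proof}

\section{Preliminaries on a curve of class $C(k,\alpha)$}
Let $L$ be a Jordan curve of class $C(k,\alpha)$, $k\ge1$, $0<\alpha\le1$. Let $\psi$ map $\{|w|>1\}$ conformally onto its exterior, with $\psi(\infty)=\infty$ and $\psi'(\infty)>0$, and let $\vphi=\psi^{-1}$. We set
$$\sigma=k+\alpha-1,\qquad \eps=n^{-\sigma}.$$
By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, $\psi$ is bi-Lipschitz on $\{|w|\ge1\}$, and $\psi'$ is a nonvanishing function in $\Lambda_\sigma$. For $\alpha=1$, apply that theorem with a smaller exponent; then $\arg\psi'\in C(k-1,1)$, and conjugation gives $\log\psi'\in\Lambda_\sigma$.

We replace $\psi$ by a map that is conformal a little beyond $\T$. Fix $0<\delta<1/4$ and put
$$\beta=\alpha/4,\qquad A=(\sigma+3)/\delta,\qquad r=n^{-A/n},\qquad n'=\beta n/A.$$
Thus $r^{\delta n}=\eps n^{-3}$ and $n'\le\delta n$. Constants may depend on $L$, $z_0$ and $\delta$, but not on $n$ or on the choice of OPM.

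\begin{lemma}\label{smooth}
1) Let $f\in\Lambda_\sigma$ have no positive frequencies, and let $f^\circ=V_{n'}f$. Then $f^\circ=f+O(\eps)$ for $|w|\ge1$. On $\{|w|\ge r\}$, $f^\circ$ is bounded and H\"older of order $\beta$ uniformly in $n$, and its derivative is $O(n^{1-\beta})$.

2) The map $\psi_n=V_{n'}\psi$ is uniformly bi-Lipschitz on $\{|w|\ge r\}$. Its inverse $W$ is holomorphic outside $L$ and within distance $c\log n/n$ of $L$. On and outside $L$,
\begin{equation}\label{W}
W=\vphi+O(\eps/n),\qquad W'=\vphi'+O(\eps),\qquad W^n=\vphi^n(1+O(\eps)).
\end{equation}
\end{lemma}
\begin{proof}
1) The first claim follows from the maximum principle. The convex function $(l/n')\log n-\log l$ is bounded above at $l=1$ and $l=n'$, so $r^{-l}\le Cl^\beta$ for $1\le l\le n'$. Up to a constant, $f^\circ$ is the sum of the blocks $V_lf-V_{l/2}f$ with $l=n',n'/2,\dots$ and $l\ge1$. Each block is a polynomial in $1/w$ of degree at most $l$, and is $O(l^{-2\beta})$ on $\T$. On $\{|w|\ge r\}$ it is therefore $O(l^{-\beta})$, with derivative $O(l^{1-\beta})$. Summation gives the remaining claims.

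2) For $|w|\ge1$ we have $\psi_n=\psi+O(\eps/n)$. Part 1, applied to $w\psi'(w)-w\psi'(\infty)$, shows that $\psi_n'=\psi'+O(\eps)$ there. It also shows that on $\{|w|\ge r\}$ the function $\psi_n'$ is uniformly H\"older and $\psi_n''=O(n)$. Hence $|\psi_n'|\asymp1$ and
\begin{equation}\label{divided}
\frac{\psi_n(\xi)-\psi_n(w)}{\xi-w}=\psi_n'(\xi)+O(|\xi-w|^\beta),\qquad|\xi|,|w|\ge r.
\end{equation}
This gives the bi-Lipschitz bounds when $|\xi-w|$ is below a small constant. For the other pairs they follow from those of $\psi$, since $\psi_n(w)=\psi(\tilde w)+o(1)$, where $\tilde w$ is the point of $\{|w|\ge1\}$ nearest to $w$. For $|w|\ge1$, the image of $\psi_n$ therefore contains a disk of radius $c(1-r)\asymp\log n/n$ about $\psi_n(w)$. The claims on $W$ follow by inverting the estimates for $\psi_n$ and $\psi_n'$.
\end{proof}

Let $F_j$ be the polynomial part of $W^j$ at infinity, that is, the $j$-th Faber polynomial of the curve $\psi_n(\T)$. Put $T(\sum_{j\ge0}c_jw^j)=\sum_{j\ge0}c_jF_j$.

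\begin{lemma}\label{faber}
The following hold on $\psi_n(\{|w|>r\})$.

1) If $f$ is a polynomial in $1/w$ of degree at most $(1-\delta)n$ with coefficients $O(n)$, then $T(w^nf)=W^nf(W)+O(\eps/n)$.

2) For every trigonometric polynomial $u$, $\big|\sum_{j\ge0}u_j(F_j-W^j)\big|\le C\|u\|$.
\end{lemma}
\begin{proof}
Let
$$\mathcal K(\xi,w)=\frac{\psi_n'(\xi)}{\psi_n(\xi)-\psi_n(w)}-\frac1{\xi-w}.$$
It is holomorphic in $|\xi|>r$ and is $O(\xi^{-2})$ at infinity. By \eqref{divided}, $|\mathcal K|\le C|\xi-w|^{\beta-1}$. Cauchy's formula on a large circle, followed by a change of contour, gives
$$F_j(\psi_n(w))-w^j=\frac1{2\pi i}\int_{|\xi|=s}\xi^j\mathcal K(\xi,w)\,d\xi,\qquad s\ge r,\ j\ge0.$$
With $s=r$ we get $|F_j-W^j|\le Cr^j$, which implies 1). The integral vanishes for $j<0$. So the sum in 2) equals $\frac1{2\pi i}\int_\T u\,\mathcal K\,d\xi$, which implies 2).
\end{proof}

We return to $\Gamma$. Let $\Psi$ be the normalized conformal map of $\{|w|>1\}$ onto $\Omega$, and let $w_0=\Psi^{-1}(z_0)$. Then $\bal=\Psi_*(\Pi\,dm)$ and $\mu_K=\Psi_*m$. The upper bounds of Theorem \ref{main} rest on the following statement.

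\begin{theorem}\label{quad}
Under the assumptions of Theorem \ref{main}, every OPM $\nu$ of order $n$ is of the form $\Psi_*\mu$, where $\mu$ is a probability measure on $\T$ such that
$$\Big|\int u\,d\mu-\int u\Pi\,dm\Big|\le C\eps\|u\|\qquad\text{whenever }\deg u\le(1-3\delta)n.$$
\end{theorem}

Comparing $P$ with a trial polynomial gives only $\sqrt\eps$ here, and we reach $\eps$ by different means in the two cases. On a curve we use the fact that a function with positive real part is controlled by its value at one point. On an arc we compare $\nu$ with an explicit discrete measure, and show that their squared distance is at most $C\eps$ times their distance.

\section{Case of $K$ bounded by a curve}
Take $L=\Gamma$, let $\nu$ be an OPM of order $n$, and set $\mu=\vphi_*\nu$. The Bernstein--Walsh inequality $|P|\le|\vphi|^n$ and the trial polynomial $F_n$ give
\begin{equation}\label{Mcurve}
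(1-C\eps)|w_0|^n\le M\le|w_0|^n.
\end{equation}

\begin{lemma}\label{dom}
If $\deg f\le n$, then $\int|f|\,d\mu\le C\int|f|\,dm+C\eps\|f\|$.
\end{lemma}
\begin{proof}
Suppose first that $f\ge0$ and $\deg f\le n/2$. By homogeneity, assume $\|f\|=1/2$. By the Fej\'er--Riesz theorem, $1-f=|a|^2$ on $\T$, where $a$ is a polynomial in $1/w$ of degree at most $n/2$ with no zeros in $1\le|w|\le\infty$. By Lemma \ref{faber} and \eqref{W}, the polynomial $q=T(w^na)$ equals $\vphi^n(a\circ\vphi+O(\eps))$ on $\overline\Omega$. Since $\int|q|^2d\nu\ge|q(z_0)|^2/M^2$,
$$1-\int f\,d\mu+C\eps\ge|a(w_0)|^2=\exp\int\log(1-f)\,\Pi\,dm\ge1-2\int f\Pi\,dm.$$
This proves the lemma in this case.

In general, $f=V_{2n}f$. Let $k_N(t)=\sin^2(Nt/2)/(N\sin^2(t/2))$ be the Fej\'er kernel, with $N=\lfloor n/2\rfloor$. The kernel $\tilde k(t)=k_N(t)+k_N(t+\pi/N)$ is at least $cn(1+n|t|)^{-2}$ for $|t|\le\pi$. Hence $|f|\le C|f|*\tilde k$, and we apply the first case to $|f|*\tilde k$.
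\end{proof}

\begin{lemma}\label{split}
We can write $P=T(w^ng)+P^\flat$, where $g$ is a polynomial in $1/w$ of degree at most $2\delta n$ with bounded coefficients, $\deg P^\flat\le(1-\delta)n$, and
$$\int|P^\flat|\,d(\nu+\bal)\le C\eps.$$
\end{lemma}
\begin{proof}
Let $p=P\circ\psi_n=\sum_{j\le n}p_jw^j$, so that $P=\sum_{j=0}^np_jF_j$. The curve $\psi_n(\T)$ lies within $O(\eps/n)$ of $\Gamma$, so $|P|\le1+C\eps$ on it and inside it. Hence $|p_j|\le C$ and $|p_{-j}|\le Cr^j$ for $j\ge0$.

Take a smooth even function $\chi$ with $\chi=1$ on $[0,1-2\delta]$ and $\chi=0$ on $[1-\delta,\infty)$. Set
$$f=\sum_j\chi(j/n)p_jw^j,\qquad w^ng=\sum_{j>0}(1-\chi(j/n))p_jw^j,\qquad P^\flat=P-T(w^ng).$$
The degrees are as stated, and $\|f\|\le C$. The difference $p-f-w^ng$ involves only indices $j\le-(1-2\delta)n$, so it is $O(\eps)$ for $|w|\ge1-1/n$. By Lemma \ref{faber} and \eqref{W}, $P^\flat=f\circ\vphi+O(\eps)$ on $\Gamma$. In view of Lemma \ref{dom}, it remains to show that $\int|f|\,dm\le C\eps$.

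Let $y=1-cp/w^n$, where $|c|=1/(1+C\eps)$ and $cp/w^n>0$ at $w=W(z_0)$. Then $\Re y\ge0$ for $|w|\ge1$, and $y(W(z_0))=O(\eps)$ by \eqref{Mcurve}. Harnack's inequality gives $\int\Re y\,dm\le C\eps$. On $\T$, the function $w^n\overline y$ has only frequencies $j\ge n$. So for $j<n$ the $j$-th Fourier coefficient of $2w^n\Re y$ is $-cp_j$. Thus $-cf$ is the image of $2w^n\Re y$ under the multiplier $\chi(j/n)$, and $\int|f|\,dm\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad} for curves]
For $h$ continuous on $\overline\Omega$, holomorphic in $\Omega$ and $O(z^n)$ at infinity, put $\LL(h)=\int h\overline Pd\nu-h(z_0)/M$. By \eqref{repr}, $\LL$ vanishes on $\PP_n$. Since $h/\vphi^n$ is bounded and holomorphic, \eqref{Mcurve} gives
\begin{equation}\label{Lbound}
|\LL(h)|\le2\int|h|\,d(\nu+\bal).
\end{equation}
We may assume that $u$ is real and $\|u\|\le1$. Let $v=u_-\circ W$. By fact 2 and \eqref{W}, $v=u_-\circ\vphi+O(\eps)$ on $\overline\Omega$. Since $|P|=1$ on $\supp\nu$,
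$$\int u\,d\mu-\int u\Pi\,dm=2\Re\Big(\int u_-d\mu-u_-(w_0)\Big)=2\Re\LL(vP)+O(\eps).$$
We split $P$ as in Lemma \ref{split}. The product $u_-g$ has degree at most $(1-\delta)n$ and coefficients $O(n)$, and $v=O(n)$. So Lemma \ref{faber} gives $vT(w^ng)=T(w^nu_-g)+O(\eps)$ on $\Gamma$. Hence $\LL(vT(w^ng))=O(\eps)$.

The function $v$ need not be bounded uniformly in $n$, so for the other term we correct it by a polynomial. Take $\chi_1\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,0]$ and to $0$ on $[\delta,\infty)$. Set
$$\tilde u=\sum_j\chi_1(j/n)u_jw^j,\qquad s=\sum_{j\ge0}\chi_1(j/n)u_jF_j.$$
Then $\|\tilde u\|\le C$, and part 2 of Lemma \ref{faber} gives $v+s=\tilde u\circ W+O(1)=O(1)$ on $\Gamma$. As $sP^\flat\in\PP_n$, we get from \eqref{Lbound} and Lemma \ref{split} that
$$\LL(vP^\flat)=\LL\big((v+s)P^\flat\big)=O(\eps).\qedhere$$
\end{proof}

\section{Case of an arc}
We open up the arc as in Widom \cite[Section 11]{Wi}. Assume that the endpoints are $\pm1$, and let $J(\zeta)=(\zeta+1/\zeta)/2$. Then $L=J^{-1}(\Gamma)$ is a Jordan curve, and $J$ maps its exterior conformally onto $\Omega$. The involution $\zeta\mapsto1/\zeta$ exchanges the two sides of $L$ and reverses its orientation.

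The curve $L$ is of class $C(k,\alpha)$. Only the points $\pm1$ need checking. Near $1$, $J-1$ is the square of a conformal coordinate. Let $\gamma$ parametrize $\Gamma$, with $\gamma(0)=1$, and let $e(x)=\int_0^1\gamma'(sx)\,ds$. In that coordinate $L$ is given by $t\mapsto t\sqrt{e(t^2)}$. The derivative $\gamma'(t^2)/\sqrt{e(t^2)}$ is nonzero and of class $C(k-1,\alpha)$. The point $-1$ is treated in the same way.

We apply Section 4 to $L$, so that $\Psi=J\circ\psi$. Put $\zeta_0=\psi(w_0)$ and $f^*(\zeta)=f(1/\zeta)$, and let $\p$ denote the arclength derivative along $L$. Functions and measures on $\Gamma$ are identified with their symmetric lifts to $L$. In particular $\PP_n$ becomes the space of Laurent polynomials $q=q^*$ of degree at most $n$. We write $\omega$ for the lift of $\bal$. The lift of $\mu_K$ is $dx/4\pi$, where $x=\arg(\vphi/\vphi^*)$.

We first construct a trial polynomial $Q$ and a discrete measure $\nu^0$. For analytic arcs and $z_0=\infty$, the weight $\rho$ below, the trial polynomial, the nodes, and the use of a nodal polynomial and a sampling inequality are due to \cite{BERW}. We need them for finite $z_0$ and finite smoothness, with errors $O(\eps)$ and no logarithmic loss.

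Let
$$H=\zeta\vphi'\Big(\frac1{\vphi-1/\overline w_0}-\frac1{\vphi-w_0}\Big),\qquad\rho=\frac H{H+H^*}\quad\text{on }L.$$
By \eqref{poisson}, $H\,d\zeta/(2\pi i\zeta)$ is the harmonic measure of the exterior of $L$ at $\zeta_0$. The involution reverses both the orientation and the sign of $d\zeta/\zeta$, so $H^*/H>0$. Therefore
$$0<\rho<1,\qquad\rho+\rho^*=1,\qquad H\frac{d\zeta}{2\pi i\zeta}=2\rho\,d\omega.$$
Let $G$ be an outer function outside $L$ with $|G|=\rho$ on $L$, and let $S=G/((J-z_0)H)$. Both are holomorphic and zero-free outside $L$, including at $\zeta_0$ and $\infty$. By fact 3, $G\circ\psi$ and $S\circ\psi$ belong to $\Lambda_\sigma$. On $L$,
\begin{equation}\label{GS}
|S|=|S^*|,\qquad G/G^*=(\rho/\rho^*)\,S/S^*.
\end{equation}
Define
$$a=T\big(w^n(S\circ\psi)^\circ\big),\quad b=T\big(w^n(G\circ\psi)^\circ\big),\quad Q=b+b^*\in\PP_n,\quad N=a-a^*.$$
By Lemmas \ref{smooth} and \ref{faber}, on and outside $L$,
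\begin{equation}\label{ab}
a=S\vphi^n(1+O(\eps)),\qquad b=G\vphi^n(1+O(\eps)).
\end{equation}
In particular $a$ and $b$ are bounded inside $L$. We multiply $G$ by a unimodular constant so that $Q(z_0)>0$.

The same lemmas describe $a,b,a^*,b^*$ near $L$. Within distance $c\log n/n$, for small $c$, their moduli lie between $1/n$ and $n$. Within distance $O(1/n)$ their moduli are $\asymp1$, so their first two derivatives are $O(n)$ and $O(n^2)$.

\begin{lemma}\label{kappa}
On $L$, the functions $\kappa=|b|+|b^*|$ and $\kappa_1=|a/a^*|$ are $1+O(\eps)$, and $\p\kappa$, $\p\kappa_1$ are $O(n\eps)$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{GS} and \eqref{ab}. It also holds on $\psi_n(\T)$. If $f$ is one of $a,b,a^*,b^*$, then $|f\circ\psi_n|$ is the restriction to $\T$ of
$$\Big(f(\psi_n(w))\,\overline{f(\psi_n(1/\overline w))}\Big)^{1/2},$$
which is holomorphic and zero-free for $\big|\log|w|\big|\le c'\log n/n$. So $(\kappa-1)\circ\psi_n$ extends holomorphically to this annulus, where it is $O(n^2)$. Since $\eps$ is a power of $n$, the three circles theorem shows that the extension is $O(\eps)$ for $\big|\log|w|\big|\le1/n$. Its derivative on $\T$ is thus $O(n\eps)$. Replacing $\psi_n$ by $\psi$ changes the derivative by $O(n^2\cdot\eps/n+n\eps)$. The proof for $\kappa_1$ is the same.
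\end{proof}

Let $\vt=\arg(a/a^*)$ on $L$, with $\vt(1)=0$. We differentiate the formula of Lemma \ref{faber} for $a$, using Cauchy's estimate for the remainder. By Lemma \ref{smooth} we get
\begin{equation}\label{theta}
\frac{d\vt}{dx}=n+o(n),\qquad\text{and, if }k\ge2,\qquad\frac{d\vt}{dx}=n+\frac{d\arg(S/S^*)}{dx}+o(1).
\end{equation}
By \eqref{ab}, $\vt$ increases by $4\pi n$ around $L$. Define nodes $t_j$, $j\in\mathbb Z/2n\mathbb Z$, by $\vt(t_j)=2\pi j$. Then $t_{-j}=1/t_j$, so the nodes correspond to $n+1$ points of $\Gamma$. Partition $L$ into the arcs $I_j=\{|\vt-2\pi j|\le\pi\}$, assigning the endpoints symmetrically. Put
$$m_j=2\pi\frac{d\omega}{d\vt}(t_j)\asymp\frac1n,\qquad\nu^0=\sum_jm_j\delta_{t_j},\qquad E=Q/\kappa,$$
and let $d(t)=|\vt(t)-2\pi j|\asymp n|t-t_j|$ for $t\in I_j$. We have $|E|\le1$, $\p E=O(n)$, and
$$1-|E|^2=2\kappa^{-2}|bb^*|\big(1-\cos\arg(b/b^*)\big).$$
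By \eqref{GS} and \eqref{ab}, $b/b^*=(\rho/\rho^*)e^{i\vt}+O(\eps)$. Consequently
\begin{equation}\label{E}
\begin{gathered}
d^2\le C(1-|E|)+C\eps^2\quad\text{on }L,\\
|E|=1+O(\eps^2)\quad\text{and}\quad G\vphi^n=\rho E+O(\eps)\quad\text{at the nodes}.
\end{gathered}
\end{equation}
Fix $R$ such that $I_j$ lies within $R/n$ of $t_j$. Let $[q]_j$ be the maximum of $|q|$ on the disk $|\zeta-t_j|\le2R/n$, and let $\|q\|_0$ be the norm in $L^2(\nu^0)$.

\begin{lemma}\label{sampling}
We have $M=(1+O(\eps))Q(z_0)$. For all $q\in\PP_n$,
\begin{gather}
\frac1n\sum_j[q]_j^2\le C\|q\|_0^2,\qquad\max_j[q]_j\le C\log n\,\max_j|q(t_j)|,\label{MZ}\\
\int q\overline E\,d\nu^0=\frac{q(z_0)}M+O(\eps\|q\|_0).\label{repr0}
\end{gather}
\end{lemma}
\begin{proof}
On $L$ we have $N=a^*(\kappa_1e^{i\vt}-1)$. By Lemma \ref{kappa}, at each node,
$$N=O(\eps),\qquad N'=iS\vphi^n\frac{d\vt}{d\zeta}(1+O(\eps)),\qquad|N'|\asymp n.$$
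Since $N''=O(n^2)$ nearby, $N$ has a simple zero $\xi_j=t_j+O(\eps/n)$, and $N'(\xi_j)=N'(t_j)(1+O(\eps))$. These $2n$ points are all the zeros of the polynomial $\zeta^nN$. So $q/N$ is finite at $0$ and $\infty$, where it takes opposite values by antisymmetry. It follows that
$$q(\zeta)=\sum_l\frac{q(\xi_l)}{N'(\xi_l)}\,N(\zeta)\Big(\frac1{\zeta-\xi_l}+\frac1{2\xi_l}\Big).$$
Let $|\zeta-t_j|\le2R/n$, and let $|j-l|$ denote cyclic distance. We have $N(\zeta)=O(1)$ and $N(\zeta)/(\zeta-\xi_l)=O(n)$. Since $\vphi'$ is H\"older of order $\beta$,
$$N(\zeta)\Big(\frac1{\zeta-\xi_l}+\frac1{2\xi_l}\Big)=\frac{N(\zeta)\vphi'(t_l)}{\vphi(t_j)-\vphi(t_l)}+O\Big(\frac n{(1+|j-l|)^2}+\frac{n^{1-\beta}}{(1+|j-l|)^{1-\beta}}\Big),$$
where the first term on the right is omitted for $l=j$. After division by $n$, the error terms form a matrix with bounded row and column sums. The matrix with off-diagonal entries $n^{-1}(\vphi(t_j)-\vphi(t_l))^{-1}$ has absolute row sums $O(\log n)$. It is bounded on $\ell^2$ by Hilbert's inequality \cite{MV}, because the points $\vphi(t_j)\in\T$ are $c/n$-separated. This proves \eqref{MZ} with $q(\xi_j)$ in place of $q(t_j)$ on the right. The difference $|q(\xi_j)-q(t_j)|\le C\eps[q]_j$ can be absorbed, since $\eps\log n\to0$.

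Next we apply the residue theorem to $q\,d\zeta/(\zeta N(J-z_0))$. This form is regular at $0$ and $\infty$, and has equal residues at $\zeta_0$ and $1/\zeta_0$. Using \eqref{ab} and $S(\zeta_0)=-G(\zeta_0)/(\zeta_0J'(\zeta_0))$, we get
$$\sum_j\frac{q(\xi_j)}{\xi_jN'(\xi_j)(J(\xi_j)-z_0)}=-\frac{2q(z_0)}{\zeta_0J'(\zeta_0)N(\zeta_0)}=(2+O(\eps))\frac{q(z_0)}{Q(z_0)}.$$
Up to a factor $1+O(\eps)$, the coefficient of $q(\xi_j)$ is the value at $t_j$ of
$$\frac H{G\vphi^n}\,\frac{d\zeta}{i\zeta\,d\vt}=\frac{4\pi\rho}{G\vphi^n}\,\frac{d\omega}{d\vt}.$$
By \eqref{E}, this value is $2m_j\overline{E(t_j)}(1+O(\eps))$. Together with \eqref{MZ}, this proves \eqref{repr0} with $Q(z_0)$ in place of $M$. Taking $q=Q$ shows that $\nu^0$ has mass $1+O(\eps)$. Taking $q=P$ then gives $M\le(1+C\eps)Q(z_0)$. Conversely, $M\ge Q(z_0)/\|Q\|_K\ge(1-C\eps)Q(z_0)$. So we may replace $Q(z_0)$ by $M$.
\end{proof}

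The next result describes every OPM on an arc at the scale of the individual nodes.

\begin{theorem}\label{micro}
Every OPM $\nu$ of order $n$ satisfies
$$\sum_j|\nu(I_j)-m_j|\le C\eps,\qquad\int d^2\,d\nu\le C\eps^2.$$
\end{theorem}
\begin{proof}
Put
$$X=\sum_j|\nu(I_j)-m_j|,\qquad Z^2=\eps^2+\int(1-\Re E\overline P)\,d(\nu+\nu^0).$$
Both are bounded. Since $|P|,|E|\le1$, the last integrand is at least $|P-E|^2/2$ and at least $1-|E|$. By \eqref{E},
\begin{equation}\label{Z}
\int\big(|P-E|^2+d^2\big)\,d(\nu+\nu^0)\le CZ^2.
\end{equation}
Comparing a function $f$ on $I_j$ with $f(t_j)$, we deduce
\begin{equation}\label{lip}
\Big|\int f\,d(\nu-\nu^0)\Big|\le C(X+Z)\big(\|f\|_L+\|\p f\|_L/n\big).
\end{equation}

We first bound $X$ in terms of $Z$. Let $s_j$ be the sign of $\nu(I_j)-m_j$. Since $s_{-j}=s_j$, there is $q\in\PP_n$ with $q(t_j)=s_jE(t_j)$ for all $j$. By \eqref{E}, \eqref{repr0} and \eqref{repr},
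$$\sum_js_jm_j=\int q\overline P\,d\nu+O(\eps).$$
On $I_j\cap\supp\nu$ we have $|s_j-q\overline P|=|s_jP-q|\le|P-E|+C(1+[q]_j)\,d$. By the Cauchy--Schwarz inequality, \eqref{Z} and \eqref{MZ},
$$X\le CZ\Big(1+\sum_j[q]_j^2\,\nu(I_j)\Big)^{1/2}\le CZ(1+X\log^2n)^{1/2}.$$
Hence
\begin{equation}\label{XZ}
X\le CZ+CZ^2\log^2n.
\end{equation}

We now bound $Z$ in terms of $X$. Since $|P|=1$ on $\supp\nu$ and $|E|=1+O(\eps^2)$ on $\supp\nu^0$,
$$Z^2=\Re\Big(\int(P-E)\overline P\,d\nu-\int(P-E)\overline E\,d\nu^0\Big)+O(\eps^2).$$
Write $P-E=(P-Q)+(\kappa-1)E$. By \eqref{repr}, \eqref{repr0} and \eqref{Z}, the polynomial $P-Q$ contributes $O(\eps\|P-Q\|_0)=O(\eps Z)$. The other term contributes
$$\int(\kappa-1)\,d(\nu-\nu^0)+O(\eps Z^2),$$
which is $O(\eps(X+Z))$ by Lemma \ref{kappa} and \eqref{lip}. Thus
$$Z^2\le C\eps(X+Z).$$
This gives first $Z=O(\sqrt\eps)$, then $X\le CZ$ by \eqref{XZ}, and finally $Z=O(\eps)$ and $X=O(\eps)$.
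\end{proof}

\begin{proof}[Proof of Theorem \ref{quad} for arcs]
Let $\mu=\vphi_*(2\rho\,\nu)$. Since $\rho+\rho^*=1$, it is a probability measure whose image under $\Psi$ is the given OPM. Let $u$ be real with $\|u\|\le1$. Put $f=u_0+2u_-$, so that $\Re f=u$ on $\T$, and let $\tilde f=f\circ\vphi$. We have $\int|f|^2dm\le C$ and $|f'|\le Cn$, and therefore $\|\tilde f\|_0\le C$.

Let $h=T(w^nf\,(G\circ\psi)^\circ)$ and $q=h+h^*\in\PP_n$. By Lemmas \ref{smooth} and \ref{faber},
$$h=G\vphi^n\big(\tilde f+O(\eps+\eps|\tilde f|)\big)$$
on and outside $L$, and $h=O(n)$ inside. Hence $q(z_0)/M=f(w_0)+O(\eps)$. At the nodes, \eqref{E} gives
$$q\overline E=\rho\tilde f+(\rho\tilde f)^*+O\big(\eps(1+|\tilde f|+|\tilde f^*|)\big).$$
Taking real parts in \eqref{repr0}, we obtain
$$\int2\rho\,(u\circ\vphi)\,d\nu^0=\Re f(w_0)+O(\eps)=\int u\Pi\,dm+O(\eps).$$
Finally, $\rho=|b|+O(\eps)$. So \eqref{lip}, applied to $|b|\,(u\circ\vphi)$, lets us replace $\nu^0$ by $\nu$ with an error $O(\eps)$.
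\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The preimage under $\Psi$ of a subarc of $\Gamma$ consists of at most two arcs of $\T$. So Theorem \ref{quad} and Lemma \ref{selberg} give $D(\nu_n)=O(1/n+\eps)$, which proves part 1.

For part 3, note that $f\circ\Psi\in\Lambda_\sigma$. It is thus within $O(\eps)$ of a trigonometric polynomial of degree at most $n/4$, and Theorem \ref{quad} applies.

Now let $k\ge2$, so that $\eps=o(1/n)$. For a curve, Lemma \ref{selberg} gives $\limsup nD(\nu_n)\le(1-3\delta)^{-1}\max\Pi$. Since $d\bal/d\mu_K=\Pi\circ\vphi$ and $\delta$ is arbitrary, \eqref{const} follows.

For an arc, $\varrho=d\bal/d\mu_K$ is a $C^1$ function of $x$, so it is affine on $I_j$ up to $o(1/n)$. By \eqref{theta}, $d\vt/dx$ is constant on $I_j$ up to a factor $1+o(1/n)$. Hence, uniformly in $j$,
$$\omega(I_j)=m_j(1+o(1/n)),\qquad2nm_j=\varrho(t_j)+o(1).$$
By Theorem \ref{micro}, $\sum_j|\nu_n(I_j)-\omega(I_j)|=o(1/n)$ and $\nu_n(\{d>n^{-1/2}\})=o(1/n)$.

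We read this on $\Gamma$. For $0<j<n$, the arc $J(I_j)$ has $\nu_n$-mass $2m_j+o(1/n)$. All but $o(1/n)$ of it lies on a subarc about $J(t_j)$ of $\bal$-mass $o(1/n)$. This gives $\liminf nD(\nu_n)\ge\max\varrho$. The two halves of $J(I_j)$ each have $\bal$-mass $m_j+o(1/n)$. For $j=0,n$, the whole arc $J(I_j)$ has mass $m_j+o(1/n)$ for both measures. So the distribution function of $\nu_n-\bal$ is $o(1/n)$ at the division points, and has modulus at most $m_j+o(1/n)$ on $J(I_j)$. Hence $D(\nu_n)\le2\max_jm_j+o(1/n)$, and $nD(\nu_n)\to\max\varrho$.
\end{proof}

\section{Sharpness of the rates}
Part 1 of Theorem \ref{sharp} follows from Lemmas \ref{extreme} and \ref{circle}, since $\bal$ has no atoms. For the other parts we perturb analytic curves and arcs at frequency $n$. Let $z_0=i$ and $\sigma=k+\alpha-1\ge0$. We may assume $\eta_n\ge1/\log n$, and we put
$$\tau=\sqrt{\eta_n}\,n^{-\sigma}.$$
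If the $l$-th derivatives of a perturbation are $O(\tau n^{l-1})$ for $l\le k+1$, then its $C(k,\alpha)$ norm is $O(\sqrt{\eta_n})$, which tends to $0$.

\begin{lemma}\label{pcurve}
Let $\Gamma_0$ be an analytic Jordan curve with $z_0$ in its exterior. There are $c>0$ and $C^\infty$ curves $\Gamma_n\to\Gamma_0$ in $C(k,\alpha)$ such that, for large $n$, every OPM $\nu$ of order $n$ for $\Gamma_n$ satisfies $|\int z\,d(\nu-\bal)|\ge c\tau$. Here the balayage is onto $\Gamma_n$.
\end{lemma}
\begin{proof}
Let $\Psi(w)=c_*w+c_0+c_1/w+\cdots$ be the exterior map of $\Gamma_0$. The area theorem gives $|c_1|<c_*$. For some $s<1$, the Faber polynomials of $\Gamma_0$ satisfy $F_n(\Psi(w))=w^n+O(s^n)$ on $|w|\ge s$, by the proof of Lemma \ref{faber}. Let $P=F_n+\tau$. For $\big|\log|w|\big|\le2/n$,
$$\xi(w):=w\big(P(\Psi(w))/w^n\big)^{1/n}=w+O(\tau/n).$$
By Rouch\'e's theorem there is an inverse $w(\xi)=\xi+O(\tau/n)$ on $\big|\log|\xi|\big|\le1/n$. Put $\gamma(\xi)=\Psi(w(\xi))$. By Cauchy's estimates, $\gamma\to\Psi$ in $C(k,\alpha)$ on $\T$, so $\Gamma'=\gamma(\T)$ is a Jordan curve. Since $P(\gamma(\xi))=\xi^n$, all zeros of $P$ lie inside $\Gamma'$. A branch of $P^{1/n}$ is therefore an exterior conformal map of $\Gamma'$, with inverse $\gamma$. It follows that a unimodular multiple of $P$ is extremal for $\Gamma'$. By Lemma \ref{char}, the balayage $\omega'$ of $\delta_{z_0}$ onto $\Gamma'$ is an OPM.

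We construct a second OPM. Let $f=\xi^{n+1}\gamma'$, so that $P\,dz=f\,d\xi/\xi$, and let $v(w)=w\Psi'(w)$. Differentiating $\xi^n=w^n+\tau+O(s^n)$, we find
$$f(\xi)=\frac{\xi^nv(\xi)}{1-\tau\xi^{-n}}+O(\tau/n),\qquad\xi\in\T.$$
The part $f_+$ of $f$ with positive frequencies is a polynomial of degree $n+1$. Hence
$$f_+=\xi^nv+\tau c_*\xi+e,\qquad\|e\|_{L^2(m)}=O(\tau/n),\qquad\|e\|=O(\tau/\sqrt n).$$
Consider the real measure $\theta=\gamma_*(2\Re f_+\,dm)$. The mean of $f$ is $\frac1{2\pi i}\int_{\Gamma'}P\,dz=0$, so $2\Re f_+-f$ has only negative frequencies. For $q\in\PP_n$, the function $(q/P)\circ\gamma$ has no positive frequencies. Thus
$$\int\frac qP\,d\theta=\int\frac{q\circ\gamma}{P\circ\gamma}\,f\,dm=\frac1{2\pi i}\int_{\Gamma'}q\,dz=0.$$
The function $f_+$ is bounded. The density of $\omega'$ with respect to $\gamma_*m$ is bounded below, because $|P(z_0)|^{1/n}$ has a limit greater than $1$. So for a fixed small $c'>0$, the measure $\omega'+c'\theta$ is positive, and it is an OPM. Moreover,
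$$\int z\,d\theta=\tau c_*\int\Psi(\xi)(\xi+\overline\xi)\,dm+o(\tau)=\tau c_*(c_*+c_1)+o(\tau).$$
By Lemma \ref{extreme}, there is an OPM $\nu$ with $\Re\int z\,d(\nu-\omega')\ge2c\tau$ whose support $\Sigma$ is finite and carries no other OPM.

Now push $\Gamma'\setminus\Sigma$ slightly and smoothly into the interior, where $|P|<1$, keeping $\Sigma$ fixed. Call the result $\Gamma_n$. It carries $\nu$, and $|P|\le1$ on it, so the extremal value $M$ is unchanged. By Lemma \ref{char}, every OPM for $\Gamma_n$ is carried by $\Sigma$, and hence equals $\nu$. If the push is small enough, the first moment of the balayage changes by less than $c\tau$.
\end{proof}

In the last step we used that the exterior map $\Psi$, and hence the balayage, depends continuously on the curve under $C^1$ perturbations. The same is true for arcs, see \cite[Theorem 1.8 and Corollary 2.4]{Po}. Let $\Delta(\nu)$ be the supremum of $|\int f\,d(\nu-\bal)|$ over functions $f$ on $\C$ with Lipschitz constant $1$. Integration by parts gives
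\begin{equation}\label{DD}
\Big|\int z\,d(\nu-\bal)\Big|\le\Delta(\nu)\le\operatorname{length}(\Gamma)\,D(\nu).
\end{equation}

\begin{lemma}\label{parc}
Let $k=1$ and $0\le\alpha<1$. Let $\Gamma_0=\gamma_0([-1,1])$, where $\gamma_0$ is analytic and sufficiently close to the identity in $C^1$. There are $c>0$ and $C^\infty$ arcs $\Gamma_n\to\Gamma_0$ in $C(1,\alpha)$ such that, for large $n$, every OPM $\nu$ of order $n$ for $\Gamma_n$ satisfies $\Delta(\nu)\ge c\tau$.
\end{lemma}
\begin{proof}
Note that $1/n=o(\tau)$. Let $\Phi=\Psi^{-1}$, $\Pi$, $Q$ and $\vt$ belong to $\Gamma_0$, regarded as an arc of class $C(2,1)$. Write the two boundary values of $\Phi$ at $\gamma_0(t)$ as $e^{i\theta_\pm(t)}$; the derivatives $\theta_\pm'$ have opposite signs. Using the $+$ side, we view $\vt$ as a function of $t$. On compact subsets of $(-1,1)$ we have $\vt'/n\to\theta_+'-\theta_-'$ and $\vt''=O(n^2)$. Put
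$$h(t)=\frac{1-t^2}{2\pi}\sum_\pm\Pi(e^{i\theta_\pm})\,\theta_\pm'|\theta_\pm'|.$$
If $h\equiv0$, then $\sqrt\Pi$ has the same integral over the two arcs of $\T$ that correspond to the two sides of $\Gamma_0$. This is false for $[-1,1]$ and $z_0=i$, and by continuity for nearby arcs. So there is a real $s\in C_c^\infty(-1,1)$ with
$$I:=\int s\,(\theta_+'-\theta_-')\,h\,dt\ne0.$$
Let $y=(\tau/n)\,s\sin\vt$ and $\xi=t+iy(t)$. Define $\Gamma_n$ by $\gamma(t)=\gamma_0(\xi)$. Then $\gamma\to\gamma_0$ in $C(1,\alpha)$. Let $P$, $M$ and the OPM $\nu$ belong to $\Gamma_n$; we also view $\nu$ as a measure in $t$. Suppose that $\Delta(\nu)=o(\tau)$ along a subsequence. We shall reach a contradiction.

For $q\in\PP_n$, the Bernstein--Walsh inequality and Cauchy's estimate give $|(q\circ J)'|\le Cn\|q\|_{\Gamma_0}$ within $1/n$ of the curve obtained by opening up $\Gamma_0$. Hence $|q\circ\gamma-q\circ\gamma_0|\le C\tau\|q\|_{\Gamma_0}$. It follows that $\|P\|_{\Gamma_0}\le1+o(1)$ and, by Lemma \ref{sampling}, $M\le(1+o(1))Q(z_0)$. Then \eqref{repr} gives $\int|Q|\,d\nu\ge1-o(1)$, and \eqref{E} gives
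\begin{equation}\label{conc}
\int(1-\cos\vt)\,d\nu\to0.
\end{equation}
The same derivative bound shows that
$$\ell(t)=(1-\xi^2)\,\frac{(P\circ\gamma_0)'(\xi)}{n\,P(\gamma_0(\xi))}$$
is bounded on $\supp\nu$. It vanishes at $t=\pm1$, and at the other points of $\supp\nu$ the derivative of $|P\circ\gamma|$ is zero. Therefore
\begin{equation}\label{tangent}
\Re\ell=y'\Im\ell+O(\tau/n)\quad\text{on }\supp\nu.
\end{equation}

Let $f$ be a real polynomial. Define $v$ near $\Gamma_0$ by $v(\gamma_0(\xi))=f(\xi)(1-\xi^2)\gamma_0'(\xi)$. Fix a contour $\mathcal C$ around $\Gamma_0$ in the domain of $v$, with $z_0$ outside it. Set
$$R(z)=\int\frac{d(\nu-\delta_{z_0})(\zeta)}{P(\zeta)(z-\zeta)}.$$
Applying \eqref{repr} to difference quotients gives
$$q(z)R(z)=\int\frac{q(\zeta)}{P(\zeta)}\,\frac{d(\nu-\delta_{z_0})(\zeta)}{z-\zeta},\qquad q\in\PP_n.$$
The choice $q=Q$ shows that $R=O(|\Phi|^{-n})$ on $\mathcal C$. Since $P/\Phi^n$ is bounded off $\Gamma_0$, we have $P'/n=P\Phi'/\Phi+O(|\Phi|^n/n)$ on $\mathcal C$. The choice $q=P'$ now gives
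\begin{equation}\label{contour}
\int f(\xi)\ell\,d\nu=\frac1{2\pi i}\int_{\mathcal C}v\,\frac{\Phi'}\Phi\,PR\,dz+O(1/n).
\end{equation}

Let $g_0$ and $g_n$ be the Green functions of the complements of $\Gamma_0$ and $\Gamma_n$ with pole $z_0$. The function $PR$ is the Cauchy transform of $\nu-\delta_{z_0}$. By our assumption, it equals $2\p_zg_n+o(\tau)$ on $\mathcal C$. We claim that $g_n=g_0+O(1/n)$. Indeed, $g_0=O(1/n)$ within $1/n$ of $\gamma_0(\supp s)$. By the maximum principle,
$$g_0-C/n\le g_n\le g_0+e,\qquad e=\max_{\Gamma_0}g_n.$$
If $e>0$, it is attained at a point of $\gamma_0(\supp s)$, which is within $O(\tau/n)$ of $\Gamma_n$. Beurling's estimate in the disk of radius $1/n$ about that point gives $e\le C\sqrt\tau\,(e+C/n)$. This proves the claim.

We may thus replace $PR$ by $2\p_zg_0$ in \eqref{contour}, with an error $o(\tau)$. On the two sides of $\Gamma_0$, the form $2\p_zg_0\,dz/(2\pi i)$ is $\Pi\,dm$. Collapsing the contour, we obtain
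$$\int f(\xi)\ell\,d\nu=i\int fh\,dt+o(\tau).$$
So $\int\Re\ell\,d\nu=o(\tau)$, and $\Im\ell\,d\nu\to h\,dt$ weak-*. But $y'=\tau s(\theta_+'-\theta_-')\cos\vt+o(\tau)$, so \eqref{conc} and \eqref{tangent} give $\int\Re\ell\,d\nu=\tau I+o(\tau)$. This contradicts $I\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, parts 2 and 3]
We work in the closure of $C^\infty$ in $C(k,\alpha)$, a Banach space in which analytic functions are dense. For part 2, let $\mathcal X$ be the open set of regular parametrizations of Jordan curves with $z_0$ in their exterior. Let $\mathcal U_n\subset\mathcal X$ be the set of curves on which every OPM of order $n$ satisfies $|\int z\,d(\nu-\bal)|>\eta_nn^{-\sigma}$.

The set $\mathcal U_n$ is open. Indeed, $M$ and $\bal$ depend continuously on the curve, and $\lambda_n(\cdot,z_0)$ is weak-* upper semicontinuous, being an infimum of continuous functions. So a weak-* limit of OPM's on converging curves is an OPM on the limit curve.

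By Lemma \ref{pcurve}, each set $\bigcup_{n\ge n_0}\mathcal U_n$ is dense in $\mathcal X$. By Baire's theorem, some curve belongs to infinitely many $\mathcal U_n$. This proves part 2.

For arcs we argue in the same way, with $\Delta(\nu)$ in place of the first moment, a small neighborhood of the identity as $\mathcal X$, and Lemma \ref{parc}. Part 3 then follows from \eqref{DD} for both curves and arcs. The length factor is absorbed by starting with $\sqrt{\eta_n}$ in place of $\eta_n$.
\end{proof}

We close with the question raised at the end of \cite{CLW} about the normalized minimum $\widetilde B_n=B_n(\nu_n,z_0)/|w_0|^{2n}=M^2/|w_0|^{2n}$. In the class $C(k,\alpha)$ with $\alpha>0$, \eqref{Mcurve} and Lemma \ref{sampling} give
$$\widetilde B_n=1+O(n^{1-k-\alpha})\ \text{ for curves},\qquad\widetilde B_n=|G(\zeta_0)|^2+O(n^{1-k-\alpha})\ \text{ for arcs}.$$
Since $\rho<1$, the limit for an arc is always less than $1$, as the examples in \cite{CLW} suggest. The limit for curves is due to \cite{CLW,BEZ}, and its counterpart for analytic arcs and $z_0=\infty$ is due to \cite{BERW}.

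\end{document}
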